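\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{ex}[tm]{Example}
\newtheorem{defi}[tm]{Definition}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\ov}{\overline}
\newcommand{\lorw}{\longrightarrow}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\fin}{\hspace*{\fill}$\Box$\medskip}

\title{The Chow motive of semismall resolutions\\ by elementary intersection theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Cataldo and Migliorini expressed the Chow groups, the mixed Hodge structure and the Chow motive of the source of a semismall map in terms of coverings of the relevant strata, whenever these coverings extend to small maps from quotient varieties. Their proof rests on the Decomposition Theorem. We prove the same statement by counting dimensions and computing one intersection multiplicity, which equals one. The point is that, in the bases given by the irreducible components of fibred products, composition with their correspondence is a unitriangular matrix. The nondegeneracy of the intersection forms becomes a corollary. When the varieties involved are nonsingular, the result holds with integer coefficients.
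\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Since the work of Borho and MacPherson \cite{bm}, semismall maps $f:X\to Y$ have been studied by means of the Decomposition Theorem \cite{bbd}. For $X$ nonsingular, it splits the cohomology of $X$ into intersection cohomology groups, one for each relevant stratum $Y_a$ of $Y$. The coefficients come from the covering $Z_a\to Y_a$ whose points are the top-dimensional components of the fibers of $f$.

The main result of de Cataldo and Migliorini's paper \cite{dcm}, proved in \S4 there, is an explicit counterpart of this splitting for algebraic cycles. Its motivic part reads as follows. We write $t_a$ for the dimension of the fibers over $Y_a$, $[T]$ for the rational Chow motive of $T$, and $(t)$ for the tensor product with the $t$-th power of the Lefschetz motive.

\begin{tm}[de Cataldo--Migliorini]\label{short}
Let $f:X\to Y$ be a surjective semismall map from a proper quotient variety. Suppose that each $Z_a\to Y_a$ extends to a proper small map $\ov{Z_a}\to\ov{Y_a}$ from a quotient variety. Then
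$$
\bigoplus_a\,[\,\ov{Z_a}\,](t_a)\simeq [X].
$$
\end{tm}

Finite maps are small, so this includes Theorem 1.0.1 of \cite{dcm}. The complete statement, which allows $X$ to be non-proper and covers Chow groups and mixed Hodge structures, is Theorem \ref{main} below. Our purpose is to give it an elementary proof.

\medskip
The proof in \cite{dcm} needs the Decomposition Theorem at two places. First, the isomorphism is a correspondence $\ov\Gamma$ whose left inverse is built by inverting the intersection forms of the relevant strata, so these forms must be known to be nondegenerate. Second, the left inverse is shown to be a right inverse by translating cycles into maps of complexes of sheaves, following Corti and Hanamura \cite{ch}, and using the splitting of $Rf_*\rat_X$. One may substitute another proof of the Decomposition Theorem, such as Saito's \cite{sa}, the one for projective semismall maps in \cite{hl}, or Wen's recent one \cite{wen}. Each of these uses perverse sheaves together with Hodge theory.

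The closest earlier argument by cycles alone that we know is \cite{hilb}. It treats Hilbert schemes of points on surfaces, and it depends on two theorems of Ellingsrud and Str{\o}mme special to that case: a cellular decomposition of the fibers and the value of an intersection number.

\medskip
The proof given here uses no sheaves, no Lefschetz theorem and no intersection form. Let $W$ be a quotient variety which is semismall over $Y$. The components of the largest possible dimension of the spaces $W\times_Y\ov{Z_a}$ are in natural bijection with those of $W\times_YX$. Composition with $\ov\Gamma$ realizes this bijection, up to components lying over smaller strata. It is therefore unitriangular, hence bijective (Proposition \ref{key}). Taking $W=X$ gives a right inverse of $\ov\Gamma$, and taking $W=\ov{Z_b}$ shows that it is a left inverse.

The correspondence $\ov\Gamma$ is that of \cite{dcm}, and the standard dimension estimate of Lemma \ref{dim} is used there too. Bases of irreducible components and their filtration by supports are familiar from Springer theory; see \cite{cg}, Chapter 3. The last step is Yoneda's lemma, used in the manner of Manin's identity principle \cite{manin}. What is new, to our knowledge, is Proposition \ref{key} and the observation that it suffices.

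\medskip
The proof is complete at the end of \S\ref{end}. Afterwards we recover the formula of \cite{dcm} for the inverse (\S\ref{inverse}) and the variant in which $\ov{Z_a}\to\ov{Y_a}$ is only semismall (\S\ref{variant}), and we give an integral refinement (\S\ref{integral}). We do not reprove Theorem 2.4.1 of \cite{dcm}, a separate result which provides non-explicit projectors with no hypothesis on the strata.

\section{Correspondences between semismall maps}\label{prelim}

Varieties are complex, reduced and separated, and may be reducible. Cycles, Chow groups and cohomology have rational coefficients, except in \S\ref{integral}. A {\em quotient variety} is a pure-dimensional disjoint union of quotients of nonsingular varieties by finite groups.

\subsection{The calculus of relative correspondences}\label{calculus}

We recall the formalism in which the theorem is stated. It is valid for arbitrary proper maps. See \cite{fulton}, Chapters 6, 8, 16 and 19, \cite{ch}, \S2, and \cite{hilb}, \S4.

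Let $W$, $V$, $U$ be quotient varieties, proper over a variety $Y$. Classes $\alpha\in A_k(W\times_YV)$ and $\beta\in A_l(V\times_YU)$ have a composition
\begin{equation}\label{comp}
\beta\circ\alpha={\rm pr}_*\,\delta_V^!(\alpha\times\beta)\ \in\ A_{k+l-\dim V}(W\times_YU).
\end{equation}
Here ${\rm pr}:W\times_YV\times_YU\to W\times_YU$ is the projection and, for $V$ nonsingular, $\delta_V^!$ is the refined Gysin map of the diagonal of $V$. For a quotient $\pi:V'\to V$ of degree $e$ one uses $e^{-1}\pi_*\delta_{V'}^!(\pi^*\alpha\times\pi^*\beta)$ instead; see \cite{fulton}, Examples 1.7.6, 8.3.12 and 16.1.13. If $V$ happens to be nonsingular, the two definitions agree, since Gysin maps are functorial and $\pi_*\pi^*=e$. We use the following standard properties.

\begin{itemize}
\item[(a)] Composition is bilinear and associative, and the diagonals $\Delta_V$ are identities. It commutes with restriction over open subsets of $Y$. Transposition $\alpha\mapsto{}^t\alpha$ reverses its order.

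\item[(b)] Let $\dim V=\dim W+2t$. A class in $A_{\dim W+t}(W\times_YV)$ induces maps $A_k(W)\to A_{k+t}(V)$, morphisms of mixed Hodge structures $H^k(W)(t)\to H^{k+2t}(V)$ and, if $Y$ is proper, a morphism $[W](t)\to[V]$. These constructions are linear and respect compositions and identities.
\end{itemize}
As in \cite{dcm}, $(t)$ is the Lefschetz twist, which raises weights by $2t$. The first two maps in (b) are defined for non-proper $Y$ because $W\times_YV$ is proper over $V$.

\subsection{Components of fibred products}\label{components}

\begin{defi}\label{semismall}
{\rm
Let $W$ be pure-dimensional. A proper map $g:W\to Y$, surjective or not, is {\em semismall} if every irreducible closed $S\subseteq g(W)$ satisfies
\begin{equation}\label{ss}
2\dim g^{-1}(s)\leq\dim W-\dim S\qquad\mbox{for general } s\in S.
\end{equation}
We say that $S$ is {\em relevant} for $g$ if equality holds. A semismall map with irreducible image is {\em small} if its image is the only relevant subvariety.
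}
\end{defi}

For surjective maps these are restatements of the usual definitions.

\begin{lm}\label{dim}
Let $g:W\to Y$ and $h:V\to Y$ be semismall and put $r=\frac12(\dim W+\dim V)$. Then $\dim W\times_YV\leq r$. The image in $Y$ of an irreducible component of dimension $r$ is relevant for both $g$ and $h$.
\end{lm}

\pf Let $T$ be a component, $S$ its image in $Y$ and $s\in S$ a general point. By (\ref{ss}),
$$
\dim T\leq\dim S+\dim g^{-1}(s)+\dim h^{-1}(s)\leq r,
$$
and $\dim T=r$ forces equality in (\ref{ss}) for both maps.
\fin

For quotient varieties $W$ and $V$ as in the lemma, set
$$
C(W,V):=A_r(W\times_YV),
$$
which is zero if $r$ is not an integer. By the lemma, $W\times_YV$ has no subvariety of dimension $r+1$. Thus $C(W,V)$ is a group of cycles, and {\em the $r$-dimensional irreducible components of $W\times_YV$ form a basis of it}. The same is true over any open subset of $Y$. Formula (\ref{comp}) maps $C(V,U)\times C(W,V)$ to $C(W,U)$.

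\section{The explicit motivic decomposition}\label{explicit}

Let $f:X\to Y$ be a proper surjective semismall map from a quotient variety of dimension $n$. Partition $Y$ into finitely many connected, nonsingular, locally closed strata over which $f$ is topologically locally trivial. Let $Y_a$, $a\in A$, be the relevant strata, namely those whose dimension $d_a$ and fiber dimension $t_a$ satisfy $d_a+2t_a=n$. Put $X_a=f^{-1}(Y_a)$.

The subvarieties relevant for $f$ are exactly the $\ov{Y_a}$. Indeed, let $S$ be relevant and let $Y'$ be the stratum containing its general point. The fiber dimension is constant on $Y'$, so (\ref{ss}) for $\ov{Y'}$ gives $\dim Y'\leq\dim S$, whence $S=\ov{Y'}$.

Monodromy permutes the $t_a$-dimensional irreducible components of a fiber over $Y_a$. Let $\nu_a:Z_a\to Y_a$ be the resulting finite \'etale covering, which may be disconnected. A point $z\in Z_a$ is thus a $t_a$-dimensional component $F_z$ of $f^{-1}(\nu_a(z))$.

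\begin{tm}[\cite{dcm}, \S4]\label{main}
Suppose that each $Z_a$ is a dense open subset of a quotient variety $\ov{Z_a}$ and that $\nu_a$ extends to a proper small map $\ov{\nu_a}:\ov{Z_a}\to\ov{Y_a}$. Then there are correspondences $\ov{\Gamma_a}\in C(\ov{Z_a},X)$ which induce isomorphisms of Chow groups
$$
\bigoplus_{a\in A}A_{k-t_a}(\ov{Z_a})\simeq A_k(X),
$$
of mixed Hodge structures
$$
\bigoplus_{a\in A}H^{k-2t_a}(\ov{Z_a})(t_a)\simeq H^k(X)
$$
and, for $X$ proper, of Chow motives
$$
\bigoplus_{a\in A}[\,\ov{Z_a}\,](t_a)\simeq[X].
$$
\end{tm}

\subsection{The tautological correspondences}\label{taut}

Set
$$
\Gamma_a:=\{(z,x)\mid x\in F_z\}\subseteq Z_a\times_YX .
$$
This is a closed subvariety of pure dimension $d_a+t_a$, as one sees by unwinding the definition of the monodromy. Trivialize $f$ over a small ball $D\subseteq Y_a$ around $y$. The top-dimensional analytic components of $f^{-1}(D)$ are the sets corresponding to $D\times F_z$, $z\in\nu_a^{-1}(y)$, and they index the sheets of $Z_a$ over $D$. (Homeomorphisms preserve top-dimensional components, since these are the minimal closed supports of nonzero Borel--Moore classes of top degree.) So $\Gamma_a$ is, locally over $Z_a$ and therefore globally, a union of top-dimensional analytic components of $Z_a\times_YX$. The analytic components of a variety are its algebraic ones.

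Let $\ov{\Gamma_a}\in C(\ov{Z_a},X)$ be the cycle of the closure of $\Gamma_a$, with its reduced structure. We shall compute over the open set
$$
U_a:=Y\setminus(\ov{Y_a}\setminus Y_a).
$$
The variety $Z_a$ is dense in $\ov{\nu_a}^{\,-1}(U_a)$, and it is closed there because it is proper over $Y_a$. Hence, over $U_a$, the variety $\ov{Z_a}$ restricts to the nonsingular variety $Z_a$, and $\ov{\Gamma_a}$ restricts to $\Gamma_a$.

\subsection{A unitriangular matrix}\label{triangular}

\begin{pr}\label{key}
For every semismall map $g:W\to Y$ from a quotient variety, the map
$$
\bigoplus_{a\in A}C(W,\ov{Z_a})\lorw C(W,X),\qquad
(\alpha_a)\longmapsto\sum_a\ov{\Gamma_a}\circ\alpha_a
$$
is bijective.
\end{pr}

\pf We may assume that $\dim W\equiv n$ modulo $2$, for otherwise both sides vanish.

\smallskip
\noindent{\em Step 1: the bases.} Let $B_a$ be the basis of $C(W,\ov{Z_a})$, and let $B'_a$ be the set of basis elements of $C(W,X)$ with image $\ov{Y_a}$. By Lemma \ref{dim}, the basis of $C(W,X)$ is $\coprod_aB'_a$. By the same lemma and the smallness of $\ov{\nu_a}$, every element of $B_a$ has image $\ov{Y_a}$.

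Fix $a$ and put $r=\frac12(\dim W+d_a)$. By what was just said, restricting over $Y_a$ and taking closures identify $B_a$ with the set of $r$-dimensional components of $W\times_YZ_a$, and $B'_a$ with the set of $(r+t_a)$-dimensional components of $W\times_YX_a$.

\smallskip
\noindent{\em Step 2: a bijection $B_a\to B'_a$.} Consider the projections
$$
W\times_YZ_a\ \stackrel{p}{\longleftarrow}\ W\times_Y\Gamma_a\ \stackrel{q}{\lorw}\ W\times_YX_a .
$$
The map $p$ is proper, and its fibers $F_z$ are irreducible of dimension $t_a$. Hence $T\mapsto p^{-1}(T)$ is a bijection on irreducible components, and it raises dimensions by $t_a$.

The map $q$ is finite. Its fiber over $(w,x)$ is the set of $z$ with $x\in F_z$. Let $N$ be the constructible set of $(w,x)$ for which this is not a single point. In a fiber of $X_a\to Y_a$, the points lying on none or on several of the $F_z$ form a set of dimension less than $t_a$. Since $\dim g^{-1}(Y_a)=\dim W\times_YZ_a\leq r$, both $N$ and $q^{-1}(N)$ have dimension less than $r+t_a$. So $q$ induces a bijection on components of dimension $r+t_a$. It is generically one-to-one on each of them, hence birational onto the image.

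It follows that $T\mapsto T':=q(p^{-1}(T))$ is a bijection $B_a\to B'_a$.

\smallskip
\noindent{\em Step 3: the matrix.} Let $T\in B_a$. Over $U_a$, formula (\ref{comp}) reads
$$
\Gamma_a\circ T=q_*\,\delta_{Z_a}^!(T\times\Gamma_a).
$$
The intersection scheme is $T\times_{Z_a}\Gamma_a=p^{-1}(T)$, which is irreducible of the expected dimension $r+t_a$. It is generically reduced, because $T$ dominates a component of $Z_a$ and $\Gamma_a\to Z_a$ is generically smooth. The multiplicity of a proper component of an intersection lies between $1$ and the length of the intersection scheme along it (\cite{fulton}, Proposition 7.1), so here it is $1$. Therefore $\Gamma_a\circ T=T'$ over $U_a$.

The cycle $\ov{\Gamma_a}\circ T-T'$ is thus supported over $\ov{Y_a}\setminus Y_a$. In other words,
$$
\ov{\Gamma_a}\circ T=T'+\big(\mbox{a combination of elements of the $B'_b$ with $d_b<d_a$}\big).
$$
If $A$ is ordered by dimension, the matrix of our map in the bases $\coprod B_a$ and $\coprod B'_a$ is triangular, with ones on the diagonal.
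\fin

\subsection{End of the proof of Theorem \ref{main}}\label{end}

Surjectivity in Proposition \ref{key}, for $W=X$, provides $\Psi_a\in C(X,\ov{Z_a})$ with
\begin{equation}\label{right}
\sum_a\ov{\Gamma_a}\circ\Psi_a=\Delta_X .
\end{equation}
Now take $W=\ov{Z_b}$. By (\ref{right}), the tuples $(\Psi_a\circ\ov{\Gamma_b})_a$ and $(\delta_{ab}\Delta_{\ov{Z_b}})_a$ are both sent to $\ov{\Gamma_b}$. Injectivity gives
\begin{equation}\label{left}
\Psi_a\circ\ov{\Gamma_b}=\delta_{ab}\,\Delta_{\ov{Z_b}} .
\end{equation}
By \S\ref{calculus}(b), $(\ov{\Gamma_a})$ and $(\Psi_a)$ induce mutually inverse maps of Chow groups and of mixed Hodge structures. If $X$ is proper, then so is $Y$, and the same holds for Chow motives.
\fin

\begin{ex}
{\rm
Let $X\to Y$ be the blowing-up of a point of a nonsingular surface, with exceptional curve $E$, and take $W=X$. The two bases are $\{\mbox{graph of }f,\ E\times pt\}$ and $\{\Delta_X,\ E\times E\}$. The graph is sent to $\Delta_X+E\times E$, and $E\times pt$ is sent to $E\times E$.
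}
\end{ex}

\begin{rmk}
{\rm
Once the families $\Gamma_a$ are given, characteristic zero serves only to show that two positive integers, a degree in Step 2 and a multiplicity in Step 3, are equal to $1$. A triangular matrix with positive diagonal entries is invertible over $\rat$, so the argument for Chow groups and motives applies over any algebraically closed field.
}
\end{rmk}

\subsection{The inverse and the intersection forms}\label{inverse}

A $d_a$-cycle on the covering $Z_a\times_{Y_a}Z_a$ of $Y_a$ is the same as a monodromy invariant square matrix indexed by a fiber of $\nu_a$, and composition is the matrix product. Let $Q_a$ be the restriction of ${}^t\ov{\Gamma_a}\circ\ov{\Gamma_a}$ over $U_a$. It is the {\em intersection matrix} of $Y_a$. Indeed, as in \cite{dcm}, \S4.1, $\Gamma_a$ sends a general point $z$ to $F_z$, and the coefficient of $z'$ in ${}^t\Gamma_{a*}F_z$ is the intersection number of $F_z$ with the local branch of $X_a$ indexed by $z'$.

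\begin{cor}\label{forms}
Under the hypotheses of Theorem \ref{main}, every $Q_a$ is invertible. If $\ov{\Gamma'_a}$ is the closure of the cycle $\Gamma'_a:=\Gamma_a\circ Q_a^{-1}$, then $\Psi_a={}^t\ov{\Gamma'_a}$.
\end{cor}

\pf For $b\neq a$ we have $C(\ov{Z_b},\ov{Z_a})=0$ by Lemma \ref{dim}, so ${}^t\ov{\Gamma_a}\circ\ov{\Gamma_b}\circ\Psi_b=0$. Compose (\ref{right}) with ${}^t\ov{\Gamma_a}$ and then use (\ref{left}). Over $U_a$ we find
$$
Q_a\circ\Psi_a={}^t\Gamma_a,\qquad
Q_a\circ(\Psi_a\circ{}^t\Psi_a)={}^t(\Psi_a\circ\Gamma_a)=\Delta_{Z_a}.
$$
Thus the symmetric matrix $Q_a$ is invertible, and $\Psi_a={}^t\Gamma'_a$ over $U_a$. Every component of $\Psi_a$ has image $\ov{Y_a}$, so $\Psi_a$ is the closure of this restriction.
\fin

This is the inverse found in \cite{dcm}.

\section{A variant of Theorem \ref{main}}\label{variant}

In \cite{dcm}, \S5, the maps $\ov{\nu_a}$ are allowed to be semismall. The statement then involves projectors which are defined by the Decomposition Theorem for $\ov{\nu_a}$, so sheaves do appear in this section. We show that, once these projectors are given, the same proof applies.

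For $g:W\to Y$ semismall with $W$ a quotient variety, $K_W:=Rg_*\rat_W[\dim W]$ is a perverse sheaf. There are identifications
\begin{equation}\label{dictionary}
C(W,V)=H^{BM}_{\dim W+\dim V}(W\times_YV)={\rm Hom}(K_W,K_V),
\end{equation}
compatible with composition and with restriction to open subsets of $Y$. The first follows from Lemma \ref{dim}; for the second see \cite{ch}, \S2. Let $IC_a$ be the intersection complex of $\ov{Y_a}$ with coefficients in $\nu_{a*}\rat$. By \cite{bbd} and \cite{bm} it is a canonical direct summand of $K_{\ov{Z_a}}$. Let $P_a\in C(\ov{Z_a},\ov{Z_a})$ be the corresponding projector. It restricts to the diagonal over $U_a$.

\begin{tm}[\cite{dcm}, \S5]\label{strong}
In Theorem \ref{main}, suppose only that the $\ov{\nu_a}$ are semismall. Then the $Q_a$ are invertible, and
$$
\sum_a\ov{\Gamma_a}\circ P_a\circ{}^t\ov{\Gamma'_a}=\Delta_X,\qquad
P_a\circ{}^t\ov{\Gamma'_a}\circ\ov{\Gamma_b}\circ P_b=\delta_{ab}P_b .
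$$
\end{tm}

\pf The perverse sheaf $IC_a$ has no nonzero subobject supported on $\ov{Y_a}\setminus Y_a$. So an element of $P_a\circ C(W,\ov{Z_a})={\rm Hom}(K_W,IC_a)$ is determined by its restriction over $U_a$. This space therefore has the basis $P_a\circ\ov T$, where $T$ runs over the components of $W\times_YZ_a$ of dimension $\frac12(\dim W+d_a)$. Steps 2 and 3 of Proposition \ref{key} take place over $U_a$, so the proposition holds with $P_a\circ C(W,\ov{Z_a})$ in place of $C(W,\ov{Z_a})$. As in \S\ref{end}, we obtain $\Psi_a=P_a\circ\Psi_a$ satisfying (\ref{right}) and $\Psi_a\circ\ov{\Gamma_b}\circ P_b=\delta_{ab}P_b$.

For $b\neq a$ we have ${\rm Hom}(IC_b,IC_a)=0$, the supports being different. Hence ${}^t\ov{\Gamma_a}\circ\ov{\Gamma_b}\circ\Psi_b$ vanishes over $U_a$. The computation in Corollary \ref{forms} now shows that $Q_a$ is invertible and that $\Psi_a={}^t\Gamma'_a$ over $U_a$. It follows that $\Psi_a=P_a\circ{}^t\ov{\Gamma'_a}$.
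\fin

\begin{rmk}
{\rm
When $\ov{\nu_a}$ is small, $K_{\ov{Z_a}}=IC_a$ by \cite{gm}, \S6.2. Read through (\ref{dictionary}), equations (\ref{right}) and (\ref{left}) then say that $Rf_*\rat_X[n]\simeq\bigoplus_aIC_a$. Under the hypotheses of Theorem \ref{main}, the Decomposition Theorem for $f$ is thus a consequence of \S\ref{explicit}.
}
\end{rmk}

\section{Two applications}

\subsection{Integer coefficients}\label{integral}

\begin{cor}
In Theorem \ref{main}, suppose that $X$ and all the $\ov{Z_a}$ are nonsingular. Then the three isomorphisms hold with integer coefficients, and $\det Q_a=\pm1$ for every $a$.
\end{cor}

\pf For nonsingular varieties, the calculus of \S\ref{calculus} is defined over the integers. For $W=X$, the matrix of Proposition \ref{key} is then integral and unitriangular, so its inverse is integral. Hence the $\Psi_a$ are integral cycles, and (\ref{right}) and (\ref{left}) are equalities of integral cycles. The matrix $Q_a$ and its inverse, the restriction of $\Psi_a\circ{}^t\Psi_a$, are both integral.
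\fin

Nonsingularity of the $\ov{Z_a}$ cannot be dropped: the minimal resolution of $\mathbb{C}^2/\{\pm1\}$ has intersection matrix $(-2)$.

\subsection{Hilbert schemes of points}

Let $S$ be a connected nonsingular quasi-projective surface and $f:S^{[m]}\to S^{(m)}$ the Hilbert--Chow map. The source is nonsingular of dimension $2m$ \cite{fo}. The strata of the target are indexed by the partitions $\lambda=1^{a_1}\cdots m^{a_m}$ of $m$. If $l(\lambda)=\sum a_i$, the stratum has dimension $2l(\lambda)$, and the fibers over it are irreducible of dimension $m-l(\lambda)$ \cite{br}. The quotient variety $S^{(\lambda)}=\prod_iS^{(a_i)}$ contains the stratum as a dense open subset and is finite over its closure. Theorem \ref{main} applies and gives, for $S$ projective,
$$
[S^{[m]}]\simeq\bigoplus_\lambda\,[S^{(\lambda)}](m-l(\lambda)).
$$
This is the theorem of \cite{hilb}. It is obtained here without a cellular decomposition of the fibers, without computing their intersection numbers, and without the Decomposition Theorem.

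\end{document}
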